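\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{esint}
\usepackage[sc]{mathpazo}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumptions}[proposition]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}

\title{Unique continuation for nonlinear variational problems\\ by harmonic replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong unique continuation theorem of Ferreri, Spolaor and Velichkov for minimizers of nonlinear perturbations of the Dirichlet energy. We compare the minimizer with a harmonic function each time its mean energy drops by a fixed factor, and we observe that the errors are summable. The proof needs no inner or outer variations, no frequency function and no Whitney decomposition. It uses only a bound on the size of the perturbation, so it also covers double phase functionals with H\"older continuous coefficients.
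\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35B60, 35J60, 49N60.}

\tableofcontents

\section{Introduction}

A nontrivial solution of a linear second order elliptic equation with Lipschitz leading coefficients and bounded lower order terms cannot vanish to infinite order. The usual tools for results of this kind are Carleman estimates \cite{Ar,JK} and Almgren's frequency function \cite{GL86,GL87}. For H\"older coefficients the statement fails in dimension $d\ge3$, see \cite{Mi,Ma}. This paper concerns a class of nonlinear problems for which Ferreri, Spolaor and Velichkov \cite{FSV} proved that it remains true.

The model case is the lagrangian $\frac12|p|^2+\frac1q|p|^q$ with $q>2$, whose minimizers solve
\[
\diverg\big((1+|\nabla u|^{q-2})\nabla u\big)=0.
\]
The coefficient $1+|\nabla u|^{q-2}$ need not be Lipschitz, but its distance from $1$ is a power of the gradient of the solution. More generally, given an open ball $B\subset\R^d$, we consider
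\begin{equation}\label{e:functional}
\mathcal F(v;B')\coloneqq\int_{B'}\Big(\frac12|\nabla v|^2+F(x,v,\nabla v)\Big)\,dx,\qquad B'\subset B,
\end{equation}
in the following setting.

\begin{assumptions}\label{ass}
The function $F:B\times\R\times\R^d\to\R$ is Borel, and there are constants $\gamma,\eta>0$ and $\Lambda\ge1$ such that
\begin{equation}\label{e:growth}
|F(x,s,p)|\le\Lambda\big(|p|^{2+\gamma}+|s|^2\big)\qquad\text{for all } x\in B,\ |s|\le\eta,\ |p|\le\eta.
\end{equation}
The function $u$ belongs to $C^{1,\alpha}_{\rm loc}(B)$ for some $\alpha\in(0,1)$ and is a local minimizer of \eqref{e:functional}: for every ball $B'\Subset B$,
\begin{equation}\label{e:minimality}
\mathcal F(u;B')\le\mathcal F(v;B')\qquad\text{for all } v\in C^1(\overline{B'})\text{ with } v=u\text{ on }\partial B'.
\end{equation}
\end{assumptions}

\begin{remark}[On the hypotheses of \cite{FSV}]
Assumptions \ref{ass} are weaker than the hypotheses of \cite[Theorem 1.4]{FSV}. A local minimizer in $W^{1,q}(B)$ satisfies \eqref{e:minimality}, because $v$, extended by $u$ outside $B'$, is an admissible competitor. The bound \eqref{e:growth} is part of \cite[(1.7)]{FSV}. There it is written near $x=0$ and then used around every point of $B$, as a conclusion in all of $B$ requires. We do not need the bounds on $\nabla_xF$, $\nabla_pF$ and $s\,\partial_sF$. From \cite[Assumptions 1.1]{FSV} we keep the $C^{1,\alpha}$ regularity, and we drop both the smallness of the norm and the linear estimates.
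\end{remark}

We prove the following result, which therefore contains the main theorem of \cite{FSV}.

\begin{theorem}[Strong unique continuation]\label{t:main}
Let $F$ and $u$ satisfy Assumptions \ref{ass}. If there is a point $x_0\in B$ such that
\begin{equation}\label{e:vanishing}
\lim_{r\to0}\frac1{r^n}\fint_{B_r(x_0)}u^2=0\qquad\text{for every } n\in\N,
\end{equation}
then $u\equiv0$ in $B$.
\end{theorem}

\begin{corollary}[Weak unique continuation]\label{c:weak}
Under Assumptions \ref{ass}, if $u$ vanishes on a nonempty open subset of $B$, then $u\equiv0$ in $B$.
\end{corollary}

The idea is to fix the drop in energy at each step and let the radii adjust. Let $E(r)$ be the quadratic mean of $|\nabla u|$ on $B_r(x_0)$, and let $r_j$ be the first radius at which $E=e^{-j}$. If $u$ were harmonic, $\log E$ would be convex in $\log r$, so the steps $\log(r_j/r_{j+1})$ would be nondecreasing. A minimizer differs from its harmonic replacement in $B_{r_j}(x_0)$ by a relative error $\eps_j$, and $\sum_j\eps_j<\infty$. This is enough to keep the steps bounded away from zero, which means that the order of vanishing is finite.

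The proof in \cite{FSV} follows \cite{FSVb} and, through it, \cite{Al,DS}. It establishes the almost-monotonicity of a frequency function, estimating the errors in the inner and outer variations on a Whitney decomposition. We keep one idea from that proof: the supremum of the gradient is bounded by a power of the energy at the same scale \cite[Lemma 4.5]{FSV}, and this makes the superquadratic errors integrable. Here that bound comes from a standard interpolation. We do not reprove the monotonicity formula of \cite{FSV}, nor the estimate on the critical set stated there as a consequence.

The closest earlier method we know is that of Jeznach \cite{Je} for linear equations with Osgood continuous coefficients. He compares a solution with the solution of a mollified equation, applies the Garofalo--Lin formula to the latter, and propagates a bound on the frequency $N$ from radius $r$ to radius $r(1-1/N)$. Our steps have essentially the same length. Comparing minimizers of nondifferentiable functionals with solutions of constant coefficient equations is classical \cite{GG}, and so is transferring three-annulus inequalities from a linear model to a nonlinear problem \cite{Si}. The only outside results our proof uses are two textbook facts about harmonic functions, stated in Section \ref{sub:classical}.

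\subsection{Examples}

\begin{itemize}
\item \emph{Autonomous functionals.} Any Borel function $F=\psi(p)$ with $|\psi(p)|\le C|p|^q$ near $p=0$, $q>2$, satisfies \eqref{e:growth}. Conditions under which the minimizers are $C^{1,\alpha}$ can be found in \cite{Mar,BS}.

\item \emph{Double phase functionals.} Let $F=a(x)|p|^q$, where $0\le a\in C^{0,\beta}(B)$, $\beta\in(0,1]$ and $2<q\le2+2\beta/d$. Local minimizers have locally H\"older continuous gradient by \cite{BCM}, so Theorem \ref{t:main} applies to all of them. The case $\beta=1$ is in \cite{FSV}.

\item \emph{Multiphase functionals and potentials.} The bound \eqref{e:growth} holds for finite sums $F=\sum_i a_i(x)|p|^{q_i}+V(x)s^2$ with $q_i>2$ and with $a_i$, $V$ bounded and Borel. Theorem \ref{t:main} applies to every $C^{1,\alpha}$ local minimizer. For the regularity of multiphase problems see \cite{DO}.
\end{itemize}

\section{An $L^\infty$--$L^2$ estimate}

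In this section we record an interpolation inequality. It has nothing to do with minimality.

\begin{lemma}\label{l:interpolation}
Let $v\in C^{1,\alpha}(\overline{B_1})$ with $\|\nabla v\|_{L^\infty(B_1)}+[\nabla v]_{C^{0,\alpha}(B_1)}\le K$. Then
\[
\|\nabla v\|_{L^\infty(B_1)}\le C\min\big\{\|v\|_{L^2(B_1)},\|\nabla v\|_{L^2(B_1)}\big\}^{\theta},\qquad\theta\coloneqq\frac{2\alpha}{2\alpha+d+2},
\]
where $C=C(d,\alpha,K)$.
\end{lemma}

\begin{proof}
Take $y\in B_1$ with $m\coloneqq|\nabla v(y)|>0$. Set $\xi\coloneqq\nabla v(y)/m$ and $\rho\coloneqq(m/2K)^{1/\alpha}<1$. Then $\partial_\xi v\ge m/2$ in $B_1\cap B_\rho(y)$, and this set contains the ball $B_{\rho/2}(z)$ with $z=(1-\rho/2)y$. Hence
\[
|\nabla v|\ge\frac m2\quad\text{in }B_{\rho/2}(z),\qquad v\Big(x+\frac\rho4\xi\Big)-v(x)\ge\frac{m\rho}8\quad\text{for }x\in B_{\rho/4}(z).
\]
Taking $L^2$ norms, we see that both $\|\nabla v\|_{L^2(B_1)}$ and $\|v\|_{L^2(B_1)}$ are at least $c(d)\,m\rho^{1+d/2}=c(d,\alpha,K)\,m^{1/\theta}$.
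\end{proof}

\section{Comparison with harmonic functions}

In this section we estimate the distance between $u$ and its harmonic replacement. For balls centered at the origin we write
\[
\|f\|_r\coloneqq\Big(\fint_{B_r}|f|^2\Big)^{1/2}.
\]

\subsection{Two classical facts}\label{sub:classical}

\subsubsection*{Schauder estimate}
If $v\in C^{1,\alpha}(\overline{B_1})$, then the harmonic function $h$ in $B_1$ with $h=v$ on $\partial B_1$ belongs to $C^{1,\alpha}(\overline{B_1})$, and
\begin{equation}\label{e:schauder}
\|h\|_{C^{1,\alpha}(\overline{B_1})}\le C(d,\alpha)\,\|v\|_{C^{1,\alpha}(\overline{B_1})}.
\end{equation}
See \cite[Theorems 8.33 and 8.34]{GT}.

\subsubsection*{Three-ball inequality}
If $h\in C^1(\overline{B_r})$ is harmonic and not constant, then
\begin{equation}\label{e:convex}
\log\|\nabla h\|_s\quad\text{is a convex function of }\log s\text{ for }0<s\le r.
\end{equation}
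Indeed, expand the components of $\nabla h$ in homogeneous harmonic polynomials. Those of different degrees are orthogonal on spheres \cite[Chapter 5]{ABR}, so $\|\nabla h\|_s^2=\sum_{k\ge0}a_ks^{2k}$ with $a_k\ge0$. Now \eqref{e:convex} follows from H\"older's inequality.

\subsection{Error estimate}\label{sub:error}

From here to the end of Section \ref{s:order}, $F$ and $u$ satisfy Assumptions \ref{ass}, and we suppose that
\begin{equation}\label{e:setting}
B_R\Subset B,\qquad R\le R_0\coloneqq(8\Lambda)^{-1/2},\qquad u(0)=0,\qquad\nabla u(0)=0.
\end{equation}
The \emph{mean energy}
\[
E(r)\coloneqq\|\nabla u\|_r,\qquad E(0)\coloneqq0,
\]
is continuous on $[0,R]$. Constants may depend on $u$, $R$ and the data in Assumptions \ref{ass}, but never on the radius $r$ or on the index $j$ used below.

\begin{lemma}\label{l:replacement}
There are $\delta,\lambda,C>0$ such that the following holds. Let $r\in(0,R]$ satisfy $E(r)\le\delta$, and let $h$ be the harmonic function in $B_r$ with $h=u$ on $\partial B_r$. Then $\|\nabla h\|_r\le E(r)$ and
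\begin{equation}\label{e:replacement}
\|\nabla u-\nabla h\|_r\le C\Big(E(r)^{1+\lambda}+\int_0^rE(s)\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is harmonic and $u-h$ vanishes on $\partial B_r$,
\begin{equation}\label{e:pythagoras}
\|\nabla u-\nabla h\|_r^2=\|\nabla u\|_r^2-\|\nabla h\|_r^2.
\end{equation}
In particular $\|\nabla h\|_r\le E(r)$. The functions $x\mapsto u(rx)/r$ are bounded in $C^{1,\alpha}(\overline{B_1})$ uniformly in $r$, and by \eqref{e:schauder} so are the functions $x\mapsto h(rx)/r$. Applying Lemma \ref{l:interpolation} to both, we get
\begin{equation}\label{e:sup}
|\nabla u|+|\nabla h|\le CE(r)^\theta\qquad\text{in }B_r.
\end{equation}
The same bound holds for $|u|$, because $u(0)=0$, and then for $|h|$, by the maximum principle. So, if $\delta$ is small, \eqref{e:growth} applies to both $u$ and $h$. By \eqref{e:pythagoras}, \eqref{e:minimality}, \eqref{e:growth} and \eqref{e:sup},
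\begin{align*}
\|\nabla u-\nabla h\|_r^2&\le2\fint_{B_r}\big(F(x,h,\nabla h)-F(x,u,\nabla u)\big)\\
&\le CE(r)^{2+\gamma\theta}+2\Lambda\big(\|u\|_r^2+\|h\|_r^2\big).
\end{align*}
The Poincar\'e inequality gives $\|h\|_r^2\le2\|u\|_r^2+2r^2\|\nabla u-\nabla h\|_r^2$. As $4\Lambda r^2\le1/2$, we can absorb the last term and obtain
\[
\|\nabla u-\nabla h\|_r\le C\big(E(r)^{1+\lambda}+\|u\|_r\big),\qquad\lambda\coloneqq\gamma\theta/2.
\]
Finally, $u(x)=\int_0^1x\cdot\nabla u(tx)\,dt$, so Minkowski's inequality yields
\[
\|u\|_r\le r\int_0^1E(tr)\,dt=\int_0^rE(s)\,ds.\qedhere
\]
\end{proof}

\section{Finite order of vanishing}\label{s:order}

In this section we iterate the three-ball inequality, in the setting \eqref{e:setting}.

\begin{proposition}\label{p:order}
If $E(R)>0$, then there are constants $c,N>0$ and positive radii $r_j\to0$ such that $E(r_j)\ge c\,r_j^N$.
\end{proposition}

\begin{proof}
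\emph{Step 1. The radii.} For the integers $j$ with $e^{-j}\le\min\{\delta,E(R)\}$, let $r_j$ be the smallest radius at which $E(r_j)=e^{-j}$. Since $E$ is continuous and $E(0)=0$,
\begin{equation}\label{e:radii}
0<r_{j+1}<r_j\le R\qquad\text{and}\qquad E\le e^{-j}\ \text{ on }[0,r_j].
\end{equation}
We define the steps and the errors by
\[
t_j\coloneqq\min\Big\{1,\log\frac{r_j}{r_{j+1}}\Big\}>0,\qquad\eps_j\coloneqq e^{-\lambda j}+e^j\int_0^{r_j}E(s)\,ds.
\]

\emph{Step 2. The errors are summable.} Fix $s\in(0,R]$. By \eqref{e:radii}, the numbers $e^jE(s)$ with $r_j\ge s$ are all at most $1$. They form a geometric progression of ratio $e$, so their sum is at most $2$. Therefore
\[
\sum_je^j\int_0^{r_j}E(s)\,ds=\int_0^R\sum_{j:\,r_j\ge s}e^jE(s)\,ds\le2R,
\]
and $\sum_j\eps_j<\infty$.

\smallskip
\emph{Step 3. The steps are almost nondecreasing.} We claim that
\begin{equation}\label{e:steps}
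t_{j+1}\ge(1-C\eps_j)\,t_j\qquad\text{for all large }j.
\end{equation}
This is clear if $t_{j+1}=1$. Otherwise, set $r\coloneqq e^{t_j}r_{j+1}\le r_j$, so that
\[
\log\frac r{r_{j+1}}=t_j,\qquad\log\frac{r_{j+1}}{r_{j+2}}=t_{j+1},\qquad\frac r{r_{j+2}}\le e^2.
\]
Let $h$ be the harmonic function in $B_r$ with $h=u$ on $\partial B_r$. By Lemma \ref{l:replacement} and \eqref{e:radii}, we have $\|\nabla h\|_r\le e^{-j}$ and, for $s\in\{r_{j+1},r_{j+2}\}$,
\[
\big|\,\|\nabla h\|_s-E(s)\big|\le\Big(\frac rs\Big)^{d/2}\|\nabla u-\nabla h\|_r\le Ce^{-j}\eps_j.
\]
Recall that $E(r_{j+1})=e^{-j-1}$, $E(r_{j+2})=e^{-j-2}$ and $\eps_j\to0$. Thus, for large $j$, the function $h$ is not constant and $f(s)\coloneqq\log\|\nabla h\|_s$ satisfies
\[
f(r)\le-j,\qquad f(r_{j+1})\ge-j-1-C\eps_j,\qquad f(r_{j+2})\le-j-2+C\eps_j.
\]
The convexity \eqref{e:convex} now gives
\[
\frac{1-2C\eps_j}{t_{j+1}}\le\frac{f(r_{j+1})-f(r_{j+2})}{t_{j+1}}\le\frac{f(r)-f(r_{j+1})}{t_j}\le\frac{1+C\eps_j}{t_j},
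\]
which proves \eqref{e:steps} with $3C$ in place of $C$.

\smallskip
\emph{Step 4. Conclusion.} Choose $J$ so that \eqref{e:steps} holds and $C\eps_j\le1/2$ for all $j\ge J$. By Step 2,
\[
t_j\ge\tau\coloneqq t_J\prod_{k\ge J}(1-C\eps_k)>0\qquad\text{for all }j\ge J.
\]
Hence $r_j\le e^{-\tau(j-J)}R$. It follows that $r_j\to0$ and $E(r_j)=e^{-j}\ge e^{-J}(r_j/R)^{1/\tau}$ for $j\ge J$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $Z$ be the set of points $x_0\in B$ at which \eqref{e:vanishing} holds. We first show that
\begin{equation}\label{e:local}
u\equiv0\ \text{ in }B_R(x_0)\qquad\text{whenever }x_0\in Z\text{ and }R<\min\{R_0,\dist(x_0,\partial B)\}.
\end{equation}
After a translation, $x_0=0$. By continuity, $u(0)=0$. Lemma \ref{l:interpolation}, applied to $x\mapsto u(rx)/r$, and \eqref{e:vanishing} give
\[
\|\nabla u\|_{L^\infty(B_r)}\le C\big(\|u\|_r/r\big)^\theta=O(r^n)\qquad\text{as }r\to0,\text{ for every }n\in\N.
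\]
Thus \eqref{e:setting} holds and $E(r)=O(r^n)$ for every $n$. Proposition \ref{p:order} then forces $E(R)=0$, which proves \eqref{e:local}.

By \eqref{e:local}, $Z$ is open. It is also closed in $B$. Indeed, let $x_k\in Z$ converge to $y\in B$, and set $R=\frac12\min\{R_0,\dist(y,\partial B)\}$. For large $k$, \eqref{e:local} shows that $u$ vanishes in $B_R(x_k)$, which is a neighborhood of $y$. Since $Z$ is nonempty and $B$ is connected, $Z=B$, and so $u\equiv0$ in $B$. Corollary \ref{c:weak} follows by taking $x_0$ in the open set where $u$ vanishes.\qed

\end{document}
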